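\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hg}{\hat{\gamma}}
\newcommand{\Fin}{\Phi_{\rm in}}
\newcommand{\Fout}{\Phi_{\rm out}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\begin{center}
{\LARGE\bf A GUP Effective Metric without\\[2mm] Cauchy Horizon or Mass Inflation}\\[4mm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
A regular black-hole metric with a zero-temperature remnant was recently obtained from the quadratic generalized uncertainty principle (GUP), using the gravity-induced phase shift and the Einstein-Bohr photon box \cite{AlGhifari}. That metric has a Cauchy horizon whose stability was left open. We note that both experiments determine the gravitational field rather than the potential. Imposing the GUP on the field, together with Gauss's law, gives a new effective metric. It keeps a mass-independent curvature bound, a zero-temperature remnant and a phase transition. In addition, it is analytic, globally hyperbolic and causally geodesically complete, and it is the general spherical vacuum solution of a covariant action. Our main result is nonlinear. For smooth ingoing and outgoing radial fluxes of any finite energy, we prove that the solution exists globally, that its mass and curvature stay uniformly bounded, and that every timelike or null geodesic is future complete. Thus neither mass inflation nor a singularity occurs. The price is an entropy that is unbounded below in the remnant limit, which we show to be unavoidable in a broad class of models.

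\medskip\noindent{\bf Keywords:} GUP; Effective metric; Regular black holes; Mass inflation
\end{quote}

\section{Introduction}\label{sec:intro}

Most approaches to quantum gravity suggest a minimal length near the Planck length $\ell_p$. The generalized uncertainty principle (GUP) is a simple way to include it in low-energy physics \cite{KMM,Bosso}. For a black hole (BH), it suggests that evaporation ends in a remnant \cite{ACS} and that the singularity is removed. Testing these expectations requires a metric. Ong criticized the heuristic GUP metrics in the literature \cite{Ong1} and later derived one from a logarithmically corrected entropy \cite{Ong2}. His metric has the Schwarzschild form with a mass-dependent Newton constant, so it is still singular.

Another route starts from the Colella-Overhauser-Werner (COW) experiment \cite{COW} and the Einstein-Bohr photon box. Xiang {\it et al.} \cite{Xiang} found that the GUP replaces the gravitational field $g$ in both experiments by $g/z$, where $z=1+\beta(\Delta p)^2$. Al Ghifari {\it et al.} \cite{AlGhifari} combined this with a scale identification modelled on the renormalization-group work of Bonanno and Reuter \cite{BR},
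\be
(\Delta p)^2=\zeta^2\left(\frac{1}{r^2}+\frac{\hg M}{r^3}\right), \label{scale0}
\ee
where $\zeta$ and $\hg$ are constants and $G=\hbar=c=k_B=1$. They obtained the lapse function
\be
A_0(r)=1-\frac{2M}{rz}=1-\frac{2Mr^2}{r^3+\ell^2(r+\hg M)},\qquad \ell^2\equiv\beta\zeta^2 . \label{A0}
\ee
This BH has bounded curvature, a zero-temperature remnant and a phase transition.

One issue is that Eq.~\eqref{A0} puts $z$ into the potential, while the experiments constrain the field. The two prescriptions differ when $z$ depends on position. The field of Eq.~\eqref{A0} even turns repulsive in the core, although $g/z$ is positive.

The second issue is the inner horizon created by this repulsion. It is a Cauchy horizon, where crossing fluxes of radiation can cause mass inflation \cite{PI,Ori}. The authors of Ref.~\cite{AlGhifari} expect it to be stable on the basis of Ref.~\cite{BKS}, but that conclusion is disputed \cite{CR21}. A recent study of limiting-curvature BHs finds late-time divergences that can be made mild but are still present \cite{Bor26}. Degenerate inner horizons suppress the exponential growth \cite{CR22}, and null-shell collisions have been studied in theories with regular vacuum solutions \cite{FZ,LS}. In all these models an inner horizon remains.

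Regular geometries without an inner horizon are known. The closest to ours are the black universes of Bronnikov and Fabris \cite{BF} and the covariant solution of Zhang {\it et al.} \cite{Zhang}, in which the spheres bounce behind a single horizon. Symmetric bounces \cite{SV} have a second, mirror horizon. Lan {\it et al.} \cite{Lan} recently constructed single-horizon cores and proved their stability against scalar modes. Tello-Ortiz \cite{Tello} bounded the radiative mass for interiors that have no Cauchy horizon but keep an integrable singularity. For a singularity-free BH, we know of no proof that regularity survives the full back-reaction of crossing fluxes. Removing the inner horizon of the background is not enough for this, since strong fluxes could create a new one or form a singularity.

In this work we resolve both issues. We impose the GUP on the field and obtain a metric in which gravity is attractive everywhere. We then construct its action with the method of Refs.~\cite{KMT,CRmaster,BCR1} and study the Poisson-Israel problem of crossing fluxes \cite{PI}. The attractive field gives a monotonicity formula that controls the full nonlinear evolution, with no assumption of smallness or of a decay rate. Table~\ref{tab} compares the outcome with Eq.~\eqref{A0}.

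Section~\ref{sec:GUP} recalls the GUP input and Section~\ref{sec:EM} derives the metric. Sections~\ref{sec:TD} and \ref{sec:SH} treat its thermodynamics and shadow. Section~\ref{sec:AC} gives the action, Section~\ref{sec:MI} proves the nonlinear result, and Section~\ref{sec:CO} concludes.

\begin{table}[ht]
\centering\small
\renewcommand\arraystretch{1.2}
\caption{Comparison of the two GUP effective metrics for $\hg>0$.}\label{tab}
\begin{tabular}{|l|c|c|}
\hline
Property & Ref.~\cite{AlGhifari} & This work\\
\hline
Mass-independent curvature bound & yes & yes\\
Zero-temperature remnant, phase transition & yes & yes\\
Field equal to $g/z$ & only asymptotically & exactly\\
Cauchy horizon & present & absent\\
Nonlinear crossing fluxes & not treated & globally regular\\
Entropy in the remnant limit & finite & unbounded below\\
\hline
\end{tabular}
\end{table}

\section{Generalized Uncertainty Principle}\label{sec:GUP}

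We use the quadratic GUP \cite{KMM},
\be
[\hat x,\hat p]=\mathrm{i}(1+\beta\hat p^2),\qquad \beta=\beta_0\ell_p^2>0 .
\ee
For states with zero mean momentum it gives $\Delta x\,\Delta p\ge z/2$, and hence $\Delta x_{\min}=\sqrt\beta$. We take the following results of Ref.~\cite{Xiang} as physical input.
\begin{itemize}
\item The COW phase shift has its usual form with $g$ replaced by $g'=g/z$.
\item In the photon box, a height uncertainty $\Delta x$ produces a clock uncertainty $g'\Delta x\,t$ after a time $t$, with the same $g'$.
\end{itemize}

\section{Black-hole effective metric}\label{sec:EM}

\subsection{Weighing law and Gauss's law}

Any static, spherically symmetric metric can be written as
\be
\dd s^2=-A(r)\dd t^2+\frac{\dd r^2}{A(r)}+\Sigma(r)^2\dd\Omega^2 . \label{metric}
\ee
Here $\Sigma$ is the areal radius and $r$ is the affine distance along radial light rays. We require $A\to1$ and $\Sigma-r\to0$ as $r\to\infty$. Subscripts $r$, $M$, $X$, $u$ and $v$ on scalar functions will denote partial derivatives. The curvature is determined by four functions,
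\be
K_1=-\frac{A_{rr}}{2},\quad K_2=-\frac{A_r\Sigma_r}{2\Sigma},\quad
K_3=K_2-\frac{A\Sigma_{rr}}{\Sigma},\quad K_4=\frac{1-A\Sigma_r^2}{\Sigma^2}, \label{K}
\ee
and the Kretschmann scalar is $K=4(K_1^2+2K_2^2+2K_3^2+K_4^2)$.

A static clock runs at the rate $\sqrt A$. Two clocks separated by a proper height $\Delta x=\Delta r/\sqrt A$ therefore drift apart by $\frac12A_r\Delta x\,t$. The field measured by the photon box is thus $A_r/2$, which for the Schwarzschild metric is exactly $M/r^2$. Our first assumption is the GUP weighing law
\be
\frac{A_r}{2}=\frac{M}{r^2z}. \label{weigh}
\ee
Equation~\eqref{A0} does not satisfy it. Indeed, $\partial_rA_0$ has the sign of $r^3-\ell^2r-2\hg\ell^2M$, which is negative in the core.

By Eq.~\eqref{weigh}, $A$ is increasing. If we kept $\Sigma=r$, then $1-A$ would stay away from zero near $r=0$ and $K_4$ would diverge. The area of the spheres must therefore be corrected too. Our second assumption is Gauss's law: in vacuum, the flux of the field through every sphere is $4\pi M$, so that the Komar mass is constant. Together with Eq.~\eqref{weigh}, this gives
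\be
\Sigma^2=r^2z,\qquad A=1-2Mw,\qquad w(r,M)\equiv\int_r^\infty\frac{\dd s}{\Sigma(s,M)^2}. \label{A}
\ee

\subsection{Scale identification}

Our third assumption is the interpolating function \eqref{scale0}. Each factor $1/r$ in it may now be read as $1/r$ or as $1/\Sigma$. This gives twelve possibilities,
\be
\Sigma^2=r^2+\ell^2\Bigl(\frac r\Sigma\Bigr)^{2-i}+\mu\,r^{2-j}\Sigma^{j-3},\qquad \mu\equiv\hg\ell^2M,
\ee
with $i\in\{0,1,2\}$ and $j\in\{0,1,2,3\}$. Each has a unique positive root $\Sigma$ for $r>0$. Let $\hg>0$, and require a curvature bound that is independent of $r>0$ and $M\ge0$.
\begin{itemize}
\item Let $i<2$ and $M=0$. Then $A=1$, while $\Sigma\to0$ and $\Sigma/r\to\infty$ as $r\to0$. Hence $\Sigma_r$ and $K_4$ are unbounded.
\item Let $i=2$ and $j<2$. Then $\Sigma(0^+)=\ell$ and $\Sigma(2\ell)>2\ell$. Since $K_2=\frac M2\partial_r\Sigma^{-2}$, there is a point where $|K_2|>3M/(16\ell^3)$.
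\item Let $i=2$, $j=3$ and $0<M<\ell/\pi$. Then $A\ge1-\pi M/\ell>0$ and $\Sigma_r/\Sigma\simeq-1/(2r)$ near $r=0$. Hence $K_4$ diverges.
\end{itemize}
Only $i=j=2$ remains:
\be
\Sigma^2=r^2+\ell^2+\frac{\hg\ell^2M}{\Sigma}. \label{Sigma}
\ee
Equations~\eqref{metric}, \eqref{A} and \eqref{Sigma} define our effective metric. The positive root of Eq.~\eqref{Sigma} is analytic and even in $r$, so the metric continues analytically to all $r\in\mathbb R$. From now on we allow $\hg\ge0$. For $\hg=0$ the solution is elementary,
\be
\Sigma^2=r^2+\ell^2,\qquad A=1-\frac{2M}{\ell}\,\mathrm{arccot}\frac r\ell , \label{elem}
\ee
with the arccotangent taking values in $(0,\pi)$. For $M=0$ the metric is the Ellis wormhole \cite{Ellis} with throat radius $\ell$, rather than flat space.

At large $r$,
\be
A=1-\frac{2M}{r}+\frac{2M\ell^2}{3r^3}+\frac{\hg\ell^2M^2}{2r^4}+\mathcal O(r^{-5}). \label{expand}
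\ee
These are the two corrections that Ref.~\cite{AlGhifari} matches to the one-loop Newton potential and to loop quantum gravity. They agree with the expansion of Eq.~\eqref{A0} if the parameters $(\ell^2,\hg)$ of that equation are set to $(\ell^2/3,\,3\hg/4)$. Such matching depends on the radial coordinate, and we do not use it to fix the parameters.

\subsection{Curvature and horizon}

The areal radius has its minimum $\Sigma_0$ at $r=0$, with $\Sigma_0\ge\ell$ and $\Sigma_0^3>\mu$. Let $\epsilon=\mu/\Sigma^3$, so that $0\le\epsilon<1$. Differentiating Eq.~\eqref{Sigma} gives
\be
\Sigma\Sigma_r=\frac{2r}{2+\epsilon},\qquad
\Sigma\Sigma_{rr}=\frac{2[1-(1-\epsilon)\Sigma_r^2]}{2+\epsilon},\qquad
\frac{M\Sigma_M}{\Sigma}=\frac{\epsilon}{2+\epsilon}. \label{derivs}
\ee
Hence $|\Sigma_r|<1$, $0<\Sigma\Sigma_{rr}\le1$ and $\Sigma_0^2+\frac23r^2\le\Sigma^2\le\Sigma_0^2+r^2$. The total integral $W(M)=w(-\infty,M)$ therefore obeys
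\be
\frac{\pi}{\Sigma_0}\le W<\frac{4}{\Sigma_0},\qquad W\le\frac\pi\ell , \label{W}
\ee
where the last bound uses $\Sigma^2\ge r^2+\ell^2$. The last relation in Eq.~\eqref{derivs} gives
\be
A_M=-2\int_r^\infty\frac{2-\epsilon}{2+\epsilon}\,\frac{\dd s}{\Sigma^2}. \label{AM}
\ee
We will repeatedly use the resulting signs,
\be
A_r=\frac{2M}{\Sigma^2}>0,\qquad -2w\le A_M<0,\qquad w_M\le0 . \label{signs}
\ee

For $\hg>0$ we have $M/\Sigma_0^3<1/(\hg\ell^2)$. Equation~\eqref{W} then gives $0\le(1-A)/\Sigma^2<8/(\hg\ell^2)$. Also, $K_1=-2K_2=2M\Sigma_r/\Sigma^3$. Inserting these facts into Eq.~\eqref{K}, we find
\be
|K_i|\le\frac{1+9/\hg}{\ell^2},\qquad K\le\frac{24\,(1+9/\hg)^2}{\ell^4}
\ee
for all $r$ and $M$. For $\hg=0$ the curvature is bounded at each fixed mass.

The function $A$ increases from $1-2MW$ at $r=-\infty$ to $1$ at $r=+\infty$. By Eq.~\eqref{AM}, $MW$ is strictly increasing in $M$. By Eq.~\eqref{W} it runs from $0$ to $\infty$, because $\Sigma_0$ grows at most as $M^{1/3}$. There is thus a unique mass $M_{\min}$ with
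\be
2M_{\min}W(M_{\min})=1,\qquad M_{\min}\ge\frac{\ell}{2\pi},
\ee
and equality holds for $\hg=0$. For $M>M_{\min}$ there is exactly one horizon $r_H$, and it is nondegenerate. For $M\le M_{\min}$ there is none, and the geometry is a wormhole.

\subsection{Global structure}

Let $M>M_{\min}$ and $\kappa=A_r(r_H)/2$. The analytic function
\be
Y(r)=(r-r_H)\exp\int_{r_H}^r\Bigl(\frac{2\kappa}{A(s)}-\frac1{s-r_H}\Bigr)\dd s
\ee
satisfies $Y_r=2\kappa Y/A>0$. Since $A$ is bounded, $|Y|\to\infty$ at both ends, so $Y$ maps $\mathbb R$ onto $\mathbb R$. In Kruskal coordinates with $UV=-Y(r)$,
\be
\dd s^2=-\frac{A}{\kappa^2Y}\,\dd U\dd V+\Sigma^2\dd\Omega^2 ,
\ee
and $(U,V)$ covers the \emph{whole} plane. Thus $U+V=0$ is a Cauchy surface and there is no Cauchy horizon. The interior is a homogeneous cosmology whose spheres expand forever after $r=0$.

A causal geodesic with energy $E$ and angular momentum $L$ obeys
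\be
\dot r^2=E^2-A\,(\sigma+L^2/\Sigma^2),
\ee
with $\sigma=1$ for timelike and $\sigma=0$ for null geodesics. The right side is bounded, so $r$ has a finite limit on any finite affine interval. Toward the future, $U$ and $V$ are nondecreasing. Suppose that $V\to\infty$ at a finite affine parameter. Then $U\to0$, since $UV$ is bounded. The geodesic cannot generate the horizon $U=0$, where $V$ is affine. So it lies in the exterior and has $E>0$. The advanced time $v=\kappa^{-1}\ln V$ obeys
\be
\dot v=\frac{E+\dot r}{A}=\frac{\sigma+L^2/\Sigma^2}{E-\dot r}.
\ee
The first form is bounded if $r$ tends to a value above $r_H$. The second is bounded if $r\to r_H$, because then $\dot r\to-E$. This contradicts $V\to\infty$. The same argument applies to $U$ and to the past. The geodesic therefore has an endpoint and can be continued.

For $M\le M_{\min}$ we have $0<A\le1$. The tortoise coordinate then covers $\mathbb R$, and $\dot t=E/A$ is bounded on bounded intervals of $r$. We conclude that, \emph{for every $M\ge0$, the spacetime is globally hyperbolic and all timelike and null geodesics are complete.} This is compatible with the Penrose theorem, since $\Sigma_{rr}>0$ violates the null convergence condition.

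\section{Black-hole thermodynamics}\label{sec:TD}

\subsection{Temperature and heat capacity}

The Hawking temperature is
\be
T=\frac{A_r(r_H)}{4\pi}=\frac{M}{2\pi\Sigma_H^2},\qquad \Sigma_H=\Sigma(r_H).
\ee
Since $|\Sigma_r|<1$,
\be
\frac1\Sigma=\int_r^\infty\frac{\Sigma_r}{\Sigma^2}\,\dd s<w . \label{wS}
\ee
At the horizon $w=1/(2M)$, so $0<T<1/(8\pi M)$. At $M=M_{\min}$, $A$ is positive for every finite $r$. Hence $r_H\to-\infty$ and $T\to0$ as $M$ decreases to $M_{\min}$. The zero-temperature remnant arises because the horizon recedes through the throat, rather than by the merging of two horizons.

The temperature vanishes at both ends of the mass range and so has a maximum. There the heat capacity $C_H=\dd M/\dd T$ diverges and changes sign. Near the remnant $C_H>0$. Indeed, $r_H$ increases with $M$, and for $r<0$ the ratio $M/\Sigma^2$ increases with both $r$ and $M$.

For $\hg=0$, put $\theta=\ell/(2M)\in(0,\pi)$. Equation~\eqref{elem} gives
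\be
\Sigma_H=\frac{\ell}{\sin\theta},\qquad T=\frac{\sin^2\theta}{4\pi\ell\,\theta},\qquad
C_H=\frac{2\pi\Sigma_H^2}{1-2\theta\cot\theta}.
\ee
As $\theta\cot\theta$ is decreasing, there is exactly one phase transition, at $\tan\theta=2\theta$.

For general $\hg$ and large $r$, Eqs.~\eqref{Sigma} and \eqref{expand} give
\be
\frac1\Sigma=w\Bigl(1-\frac{\ell^2w^2}{6}-\frac{\mu w^3}{4}+\dots\Bigr). \label{Sw}
\ee
Setting $w=1/(2M)$ and integrating the first law, we obtain for large masses
\be
T=\frac{1}{8\pi M}\Bigl[1-\frac{(4+3\hg)\ell^2}{48M^2}+\dots\Bigr],\qquad
S=4\pi M^2+\frac{\pi}{6}(4+3\hg)\ell^2\ln M+\dots .
\ee
The logarithmic correction is positive, as in Ref.~\cite{AlGhifari}.

\subsection{Entropy near the remnant}

Along the horizon, $A_r\dd r_H+A_M\dd M=0$. The first law therefore reads
\be
\dd S=\frac{\dd M}{T}=\frac{4\pi\,\dd r_H}{|A_M|}. \label{dS}
\ee
Since $|A_M|\le2\pi/\ell$, the entropy tends to $-\infty$ as $M\to M_{\min}$, as it does for a classical ideal gas at zero temperature. The thermodynamic description cannot be trusted arbitrarily close to the remnant. In this respect Eq.~\eqref{A0} behaves better.

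This cost is not special to our metric. Consider any asymptotically flat family $A(r,M)$, analytic for $r\in\mathbb R$, with $A_M$ negative and bounded. Let it have a smoothly varying, nondegenerate outer horizon for $M>M_{\min}$ and no horizon for $M<M_{\min}$. If $S$ has a finite limit at $M_{\min}$, Eq.~\eqref{dS} shows that $r_H$ has a finite limit $r_*$. Then $A(r,M_{\min})$ is nonnegative and vanishes at $r_*$. By analyticity it is positive at some $r_1<r_*$. For $M$ slightly above $M_{\min}$ we get $A(r_1,M)>0>A(r_*,M)$. Thus, in this class, \emph{a remnant of finite entropy forces an inner horizon.}

\section{Black-hole shadow}\label{sec:SH}

The photon potential $V_p=A/\Sigma^2$ satisfies
\be
\partial_rV_p=\frac{2}{\Sigma^4}\,(M-A\Sigma\Sigma_r).
\ee
Let $M>0$ and consider the static region $A>0$. For $r\le0$ the derivative is positive. For $r>0$, the product of $A$ and $\Sigma\Sigma_r=2r/(2+\epsilon)$ increases strictly from $0$ to $\infty$. There is therefore exactly one photon sphere, and it is unstable. This holds for the horizonless solutions as well.

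The shadow radius is given by $R_{sh}^{-2}=\max V_p$. By Eq.~\eqref{wS}, $V_p<(1-2Mw)w^2\le1/(27M^2)$. Evaluating Eq.~\eqref{Sw} at $w=1/(3M)$ gives the leading correction, so
\be
R_{sh}>3\sqrt3\,M,\qquad R_{sh}=3\sqrt3\,M\Bigl[1+\frac{(2+\hg)\ell^2}{108M^2}+\dots\Bigr].
\ee
The shadow is always larger than the Schwarzschild one. The shadow of Eq.~\eqref{A0} is always smaller, since $A_0>1-2M/r$. The sign distinguishes the two metrics, although for $\ell\sim\ell_p$ the effect is unobservable in astrophysical BHs.

\section{Connection of the quadratic GUP with a covariant action}\label{sec:AC}

To study back-reaction we need field equations. The $f(R)$ Lagrangian of Ref.~\cite{AlGhifari} is fitted to the entropy, and the metric is not shown to solve its equations. We use instead the reconstruction of two-dimensional Horndeski theories from a mass function \cite{KMT,CRmaster,BCR1}. In that method the scalar field is the areal radius. Since our $\Sigma$ has a mass-dependent minimum, we take $r$ as the scalar field and fix $\Sigma$ by a constraint.

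Write $\dd s^2=q_{ab}\dd x^a\dd x^b+\Sigma^2\dd\Omega^2$ and $X=q^{ab}\nabla_ar\nabla_br$. At fixed $r$, $A$ decreases strictly from $1$ to $-\infty$ as $M$ runs over $(0,\infty)$. The equation $A(r,\cM)=X$ thus defines an analytic function $\cM(r,X)>0$ for all $r\in\mathbb R$ and $X<1$, with
\be
\cM_X=1/A_M,\qquad \cM_r=-A_r/A_M . \label{Mder}
\ee
Let $\cR$ be the Ricci scalar of $q_{ab}$ and $\Lambda$ a Lagrange multiplier. The action is $I=\int\dd^2x\sqrt{-q}\,\mathcal L$, where
\be
\mathcal L=H_2-H_3\Box r+H_4\cR+\Lambda\Bigl(\Sigma^2-r^2-\ell^2-\frac{\hg\ell^2\cM}{\Sigma}\Bigr) \label{action}
\ee
and
\begin{gather}
H_4(r)=-\int_0^r\cM_X(s,0)\,\dd s,\qquad
H_3(r,X)=\int_0^X\frac{\cM_X(r,y)-\cM_X(r,0)}{y}\,\dd y,\nonumber\\
H_2(r,X)=\cM_r-X(\partial_rH_3-2H_4''). \label{H}
\end{gather}
These functions are analytic across both the horizon and the throat. The mass $M$ does not appear in them.

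The matter is radial null dust with stress tensor $t_{ab}/(4\pi\Sigma^2)$, where $t^a{}_a=0$ and $\nabla^at_{ab}=0$. It has no tangential pressure, so varying $\Sigma$ gives $\Lambda=0$. Varying $\Lambda$ gives Eq.~\eqref{Sigma} with $M$ replaced by the field $m=\cM(r,X)$. The variation of the first three terms of Eq.~\eqref{action} with respect to $q^{ab}$ is known (Eqs.~(24)--(27) of Ref.~\cite{BCR1}) and gives
\be
b\,(\nabla_a\nabla_br-q_{ab}\Box r)-\tfrac12a\,q_{ab}+(a_X-b_r)\nabla_ar\nabla_br=\tfrac12t_{ab},
\ee
with coefficient functions $a=H_2+X(\partial_rH_3-2H_4'')$ and $b=X\partial_XH_3-H_4'$. For the choice \eqref{H}, $a=\cM_r$ and $b=\cM_X$, so the third term vanishes. By Eq.~\eqref{Mder} the trace is $\Box r=A_r$. The field equations become
\be
\nabla_a\nabla_br=\tfrac12A_r\,q_{ab}+\tfrac12A_M\,t_{ab},\qquad X=A , \label{field}
\ee
where $A$ and its derivatives are evaluated at $(r,m)$. The equation from varying $r$ follows from the Bianchi identity. Contracting Eq.~\eqref{field} with $\nabla^br$ yields
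\be
\nabla_am=t_{ab}\nabla^br . \label{dm}
\ee

In vacuum, $m$ is a constant $M$. Since $\Box r>0$, $r$ is not constant on any open set. The vector $\varepsilon^{ab}\nabla_br$ is Killing by Eq.~\eqref{field}, and its squared norm is $-A$. Using its flow parameter as $t$ gives Eq.~\eqref{metric}. Thus \emph{every spherical vacuum solution is locally our metric, with $M$ an integration constant.} The Wald entropy \cite{Wald} is $4\pi H_4(r_H)$. Its differential is exactly Eq.~\eqref{dS}, as expected for theories of this type \cite{BorTD}.

The action also has a local four-dimensional form. Let $F$ be a closed two-form with flux $4\pi$. Define $\Sigma^{-4}=\frac12F_{\mu\nu}F^{\mu\nu}$ and $q_{\mu\nu}=g_{\mu\nu}-\Sigma^4F_{\mu\rho}F_\nu{}^\rho$. Read $\Box r$ as $q^{\mu\nu}\nabla_\mu\nabla_\nu r$ and $\cR$ as $q^{\mu\rho}q^{\nu\sigma}R_{\mu\nu\rho\sigma}$. For a spherical metric with the monopole $F$ equal to the area form of the unit sphere, all these have their previous meaning. Consider
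\be
I_4=\int\dd^4x\sqrt{-g}\,\Bigl[\frac{R}{16\pi}+\frac{\mathcal L-\mathcal L_0}{4\pi\Sigma^2}\Bigr],\qquad
\mathcal L_0=\tfrac14\Sigma^2\cR+\tfrac12\bigl[1+(\nabla\Sigma)^2\bigr].
\ee
Since $\mathcal L_0$ is the reduced Einstein-Hilbert Lagrangian, $I_4$ reduces to $I$. The monopole configurations are the fixed points of $O(3)$ when reflections are accompanied by $F\to-F$, so the reduction is consistent by symmetric criticality \cite{Palais}. For $\ell=0$ the constraint sets $r=\Sigma$ and the correction term vanishes. Such lifts are not unique (see Ref.~\cite{BCR2} for purely metric ones), and we use only the spherical sector.

\section{Black-hole interior under crossing fluxes}\label{sec:MI}

\subsection{Field equations and initial data}

We use double-null coordinates with first-order variables of the kind used by Dafermos for charged BHs \cite{Dafermos},
\be
q_{ab}\dd x^a\dd x^b=-2Nn\,\dd u\,\dd v,\qquad n=-r_u>0,\qquad N>0 .
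\ee
Conservation of $t_{ab}$ gives $t_{vv}=\Fin(v)$ and $t_{uu}=\Fout(u)$. Here $X=2r_v/N$. Equations~\eqref{field} and \eqref{dm} are then equivalent to the evolution equations
\be
r_v=\tfrac12NA,\qquad m_v=\frac{\Fin}{N},\qquad n_v=\tfrac12NnA_r,\qquad
N_u=\frac{NA_M\Fout}{2n}, \label{evol}
\ee
and the constraints
\be
C_1\equiv r_u+n=0,\qquad C_2\equiv m_u+\frac{A\Fout}{2n}=0 . \label{constr}
\ee
Substituting Eq.~\eqref{evol} gives $\partial_vC_2=0$ and $\partial_vC_1=\frac12N(A_rC_1+A_MC_2)$. The constraints therefore hold everywhere if they hold at $v=0$.

We give data on the two light rays leaving a sphere $u=v=0$, which may lie outside, on or inside the horizon. We fix the coordinates by $N(0,v)=1$ and $n(u,0)=1$, for $u,v\in[0,\infty)$. The data are $r(0,0)$, $m(0,0)>0$ and the two fluxes. We assume that the fluxes are smooth and nonnegative, that they and their first derivatives are bounded, and that
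\be
E_{\rm in}=\int_0^\infty\Fin\,\dd v<\infty,\qquad E_{\rm out}=\int_0^\infty\Fout\,\dd u<\infty .
\ee
This includes the usual power-law tails, as well as pulses of any strength.

The constraints fix $r(u,0)=r(0,0)-u$ and $m(u,0)$. We assume $m(u,0)\ge m_->0$, which means that the outgoing flux does not exhaust the mass. This is automatic if $A\le0$ on the initial sphere. Indeed, $\dd A/\dd u=-A_r<0$ wherever $A=0$ on the ray, so $A$ stays nonpositive and $m_u\ge0$. Since $|A|\le1+2\pi m/\ell$, Gronwall's inequality also bounds $m(u,0)$ from above. Finally, we define
\be
J=\int_0^\infty w\big|_{v=0}\,\Fout\,\dd u\le\frac{\pi E_{\rm out}}{\ell}.
\ee

In the following subsections we prove that, for every $\hg\ge0$ and all such data:
\begin{itemize}
\item[(a)] {\it There is a unique smooth solution on the entire quadrant $u,v\ge0$, which is the causal future of the initial sphere.}
\item[(b)] {\it The mass satisfies}
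\be
0\le m(u,v)-m(u,0)\le e^{J}E_{\rm in}. \label{main}
\ee
\item[(c)] {\it Every scalar polynomial in the four-dimensional Riemann tensor is uniformly bounded on the quadrant.}
\item[(d)] {\it Every timelike or null geodesic in the quadrant is future complete.}
\end{itemize}

\subsection{Mass bound and global existence}

Consider a solution of Eq.~\eqref{evol} on a rectangle with a corner at the origin. By Eq.~\eqref{signs}, $m$ and $n$ are nondecreasing in $v$, and $N$ is nonincreasing in $u$. Thus $m\ge m_-$, $n\ge1$ and $N\le1$. Using $w_r=-\Sigma^{-2}$ and $A+2mw=1$, we obtain the monotonicity formula
\be
\partial_v\Bigl(\frac wn\Bigr)=\frac1n\Bigl[-\frac{NA}{2\Sigma^2}+w_Mm_v-\frac{Nmw}{\Sigma^2}\Bigr]
=-\frac{N}{2n\Sigma^2}+\frac{w_M\Fin}{Nn}<0 . \label{mono}
\ee
Since $|A_M|\le2w$, it follows that
\be
-\partial_u\ln N\le\frac wn\,\Fout\le w\big|_{v=0}\,\Fout ,\qquad\text{and so}\qquad e^{-J}\le N\le1 . \label{Nbound}
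\ee
Integrating $m_v=\Fin/N$ now proves (b). In particular, $m$ stays in a fixed interval $[m_-,m_+]$.

For existence, fix $u_1>0$ and write
\be
N=\exp\int_0^u\frac{A_M\Fout}{2n}\,\dd u' .
\ee
The first three equations in \eqref{evol} become an ordinary differential equation in $v$ for $(r,m,n)$, regarded as continuous functions of $u\in[0,u_1]$. Its right side is smooth for $m,n>0$, so it has a unique local solution. The bounds above keep $m$ and $N$ in compact intervals of positive numbers. They also bound $r_v$ and $n_v/n$, while $n\ge1$. On any finite interval of $v$, the solution thus stays in a set where the right side is bounded and Lipschitz, and it continues to all $v$. The $u$-derivatives obey linear equations, so the solution is smooth. Since $u_1$ is arbitrary, (a) follows.

The factor $e^J$ need not involve the Planck scale. If the outgoing radiation crosses the initial ray at $r\ge r_1>0$, then $w<1/r_1$ there and $J\le E_{\rm out}/r_1$. The factor also cannot be improved for $\hg=0$. In that case $A_M=-2w$ and $w_M=0$, so Eq.~\eqref{mono} gives $w/n\ge w|_{v=0}-v/(2\ell^2)$. For an ingoing pulse of fixed energy in $0\le v\le\delta$, the mass gain at large $u$ then tends to $e^JE_{\rm in}$ as $\delta\to0$.

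\subsection{Curvature bound}

Below, $C$ denotes constants that depend on the data but not on $(u,v)$. By Eq.~\eqref{derivs}, all derivatives of $\Sigma(r,M)$ are polynomials in the bounded quantities $r/\Sigma$, $1/\Sigma$, $M$ and $1/(2+\epsilon)$. They are therefore bounded on $\mathbb R\times[m_-,m_+]$. The same holds for $A$ and its derivatives, since $\Sigma^{-2}$ is integrable.

We use the null frame $n^{-1}\partial_u$, $N^{-1}\partial_v$, whose inner product is $-1$. In this frame $\nabla r$ has components $-1$ and $A/2$, and $t_{ab}$ has components $\Fout/n^2$ and $\Fin/N^2$. These are bounded. By Eqs.~\eqref{field} and \eqref{dm}, so are the components of $\nabla\nabla r$ and $\nabla m$.

Next, Eqs.~\eqref{evol} and \eqref{constr} give $|\partial_v(A_M/n)|\le C$ and $|\partial_u\ln(Nm/\Sigma^2)|\le Cn$. Hence
\begin{align}
|\partial_u\partial_v\ln N|&=\tfrac12\Fout\,|\partial_v(A_M/n)|\le C\Fout,\\
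|\partial_u\partial_v\ln n|&=\frac{n_v}{n}\,|\partial_u\ln(Nm/\Sigma^2)|\le Cn_v .
\end{align}
Integrating the first from $u=0$ gives $|\partial_v\ln N|\le C$. Integrating the second from $v=0$ gives $|\partial_u\ln n|\le Cn$. Both $\partial_u\ln N$ and $\partial_v\ln n$ are bounded by Eq.~\eqref{evol}, so
\be
|\partial_v\ln(Nn)|\le C,\qquad|\partial_u\ln(Nn)|\le Cn,\qquad|\partial_u\partial_v\ln(Nn)|\le Cn . \label{conn}
\ee
It follows that $\cR=2(Nn)^{-1}\partial_u\partial_v\ln(Nn)$ is bounded. The only nonzero components of $\nabla t$ are
\be
\nabla_ut_{uu}=\Fout'-2\Fout\,\partial_u\ln(Nn),\qquad \nabla_vt_{vv}=\Fin'-2\Fin\,\partial_v\ln(Nn).
\ee
By Eq.~\eqref{conn} they are bounded in the frame. Differentiating Eq.~\eqref{dm} now bounds $\nabla\nabla m$, and the chain rule bounds $\nabla\Sigma$ and $\nabla\nabla\Sigma$. The frame components of the four-dimensional Riemann tensor are built from $\cR$, $\nabla_a\nabla_b\Sigma/\Sigma$ and $[1-(\nabla\Sigma)^2]/\Sigma^2$. Since $\Sigma\ge\ell$, all of them are bounded. This proves (c).

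\subsection{Geodesic completeness}

A future-directed causal geodesic with affine parameter $\tau\ge0$ has $\dot u,\dot v\ge0$ and $2Nn\dot u\dot v=\sigma+L^2/\Sigma^2$. Its two radial equations of motion can be written as
\begin{align}
\frac{\dd}{\dd\tau}(Nn\dot u)&=\tfrac12\Bigl(\sigma+\frac{L^2}{\Sigma^2}\Bigr)\partial_v\ln(Nn)-\frac{L^2\Sigma_v}{\Sigma^3},\label{g1}\\
\frac{\dd}{\dd\tau}(N\dot v)&=-\tfrac12A_r(N\dot v)^2+N_u\dot u\dot v-\frac{L^2\Sigma_u}{n\Sigma^3}.\label{g2}
\end{align}
The right side of Eq.~\eqref{g1} is bounded. In Eq.~\eqref{g2}, the first two terms are nonpositive and the third is bounded. Since $N\ge e^{-J}$ and $n\ge1$, both $\dot u$ and $\dot v$ grow at most linearly in $\tau$. The angular velocity $L/\Sigma^2$ is bounded as well. On a finite affine interval the geodesic therefore stays in a compact set with bounded velocity, and it can be continued. This proves (d). In particular, no Cauchy horizon forms at $u=\infty$ or $v=\infty$.

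The decisive input is the sign $A_r>0$. At the inner horizon of Eq.~\eqref{A0}, $A_r$ is negative and $n$ decays exponentially in $v$. Outgoing rays then reach $v=\infty$ at a finite affine parameter $\int Nn\,\dd v$, which is the blueshift behind mass inflation. The weighing law \eqref{weigh} excludes this at every mass, so no flux can bring it back.

\section{Conclusions}\label{sec:CO}

We constructed a GUP effective metric from the weighing law $g'=g/z$, Gauss's law and the interpolating function of Ref.~\cite{AlGhifari}. A mass-independent curvature bound selects one of the twelve readings of that function. The metric keeps the zero-temperature remnant, the phase transition and the form of the large-distance corrections found in Ref.~\cite{AlGhifari}. It has no Cauchy horizon, it is causally geodesically complete, and it follows from an action with a Birkhoff theorem and an exact first law.

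The main advance is that regularity survives back-reaction. For crossing fluxes of any finite energy, the solution exists globally, the mass obeys Eq.~\eqref{main}, the curvature is bounded and all causal geodesics are future complete.

The model remains phenomenological. Its three assumptions are not derived from quantum gravity, and its action is reconstructed from the metric. The nonlinear result concerns spherical symmetry and radial null dust, which is the standard setting for mass inflation. We have not treated rotation, nonspherical perturbations or the back-reaction of Hawking radiation. The last of these is needed to describe the final approach to the remnant, where the semiclassical entropy is unbounded below.

\end{document}
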